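# Minimal Primitives of Quantum Games and Programmable Quantum Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum games and quantum computations can be run by projective measurements alone. The smallest known universal families that work with one auxiliary qubit contain three observables, and Takahashi asked whether two are enough. We show that they are. The observables $X\otimes Z$ and $\cos\theta\,Z+\sin\theta\,Y$ are universal with one auxiliary qubit whenever $\theta$ is not a multiple of $\pi/2$. In particular, one of the three primitives proposed by Piotrowski and Sładkowski for quantum market games can be discarded. We then prove that, up to a change of basis, these are the only universal pairs, and that no single one- or two-qubit observable is universal with one auxiliary qubit. Finally, we exhibit a two-qubit yes–no measurement that is universal on its own with four auxiliary qubits.

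*Keywords and phrases:* quantum games, universal primitives, measurement-based quantum computation, state transfer

*PACS Classification:* 03.67.Lx, 02.50.Le

*Mathematics Subject Classification:* 81P68, 91A81

## 1 Introduction

Every programmable device rests on a short list of elementary operations, and one naturally asks how short the list can be. For a quantum device the list need not contain any unitary gate, because measurements can both process and read information. This matters for quantum games, where qubits carry the players' strategies and the operations on them are the players' tactics. Piotrowski and Sładkowski [1] showed that three fixed measurements and one auxiliary qubit implement all tactics of a quantum market, and they regarded these resources as minimal. Later work [5, 6] gave other universal families of three observables, but left a gap between three and the obvious lower bound of one.

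In this paper we close the gap. With one auxiliary qubit the minimal number of observables is exactly two, and we find all pairs that attain it. With four auxiliary qubits the minimal number drops to one.

## 2 Programmable quantum systems

We consider a register of $n\ge2$ data qubits and $r$ auxiliary qubits (ancillas). The system is specified by a finite family of one- and two-qubit observables, called *primitives*. A *program* repeatedly chooses a primitive, places it on a qubit or an ordered pair of qubits, and measures it projectively. Its choices may depend on earlier outcomes. It halts with probability one and names the $n$ qubits that carry the output. The other qubits are discarded.

A family is *universal with $r$ ancillas* if, for every $n$-qubit unitary $U$ and every $\varepsilon>0$, some program is within $\varepsilon$ of $U$ in the diamond norm, whatever the initial state of the ancillas.

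Only the eigenspaces of a primitive matter, so we give two-outcome observables the eigenvalues $\pm1$. We count $A\otimes I$ as a one-qubit observable, and we identify gates that differ by a phase. The Pauli matrices $X,Z,Y$ are denoted $X,X',X''$ in [1]. Subscripts indicate qubits, $H$ is the Hadamard gate, and $CZ$ is the controlled-$Z$ gate. A traceless one-qubit observable is identified with its Bloch vector.

We use the forced measurement of Bonderson, Freedman and Nayak [7]. Let $O$ and $O'$ be anticommuting two-outcome observables with spectral projectors $\Pi_O^s$ and $\Pi_{O'}^t$, and let the register lie in the eigenspace $O=s$. In a suitable factorization of the state space, $O=Z\otimes I$ and $O'=X\otimes I$, so neither measurement touches the second factor.

Measure $O'$. If the outcome is not the desired value $t$, measure $O$ and $O'$ again, and continue until it is. This takes three measurements on average and applies the isometry $\sqrt2\,\Pi_{O'}^t\Pi_O^s$ exactly. We call it a *forced step* and write $(O=s)\to(O'=t)$. The reverse step applies the inverse isometry.

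## 3 Universal primitives of quantum games

Nielsen [2] showed that projective measurements suffice for quantum computation. Leung [3] obtained a universal family of five one- and two-qubit observables with four ancillas. Perdrix [4] replaced teleportation by state transfer, which needs one ancilla. Following that approach, Piotrowski and Sładkowski [1] obtained the family

$$X,\qquad G=\tfrac1{\sqrt2}(Z+Y),\qquad X\otimes Z .$$

Perdrix [5] proved the universality of $\{Z\otimes X,\ Z,\ (X-Y)/\sqrt2\}$ with one ancilla. Takahashi [6] did the same for $\{Z\otimes X,\ Y,\ (X+Y)/\sqrt2\}$, and asked whether one one-qubit observable and one two-qubit observable could suffice. The answer is affirmative. Put

$$G_\theta=\cos\theta\,Z+\sin\theta\,Y .$$

**Theorem 1.** *If $\theta\notin\frac\pi2\mathbb Z$, the family $\{X\otimes Z,\ G_\theta\}$ is universal with one ancilla. More precisely, there is a finite set of two-qubit gates, closed under inverses and generating a dense subgroup of $PU(4)$, each of which can be applied exactly to any two data qubits with a bounded expected number of measurements.*

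The case $\theta=\pi/4$ says that the measurement of $X$ in [1] is redundant. Our one-qubit gates borrow a second data qubit and return it unchanged, which is where we use $n\ge2$.

*Proof.* Take the ancilla $a$ and two data qubits $j,k$, and write $G=G_\theta$. Let $\Gamma$ be the set of gates applied to $(j,k)$ by sequences of forced steps on these three qubits that begin and end in the eigenspace $G_a=+1$. This is a group. It is finitely generated, because the sequences are closed walks in a finite graph. All qubits are addressed alike, so $\Gamma$ does not depend on which physical qubits play the three roles. In particular, it is invariant under exchange of the two data qubits, which we number 1 and 2.

The eigenvectors of $G$ are $|g_+\rangle=e^{i\theta X/2}|0\rangle$ and $|g_-\rangle=X|g_+\rangle$. Hence the sequence

$$(G_a=\pm1)\to(X_aZ_j=+1)\to(G_a=\mp1)$$

applies $Z_j$, as in the Pauli correction of [5]. Using it once with $j$ and once with $k$ gives $Z_1Z_2\in\Gamma$.

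Next, for $t=(-1)^\tau$, consider

$$(G_a=+1)\to(X_aZ_j=+1)\to(X_jZ_k=t)\to(G_j=+1). \tag{1}$$

Consecutive observables anticommute. For $\theta=0$ this is the two-qubit step of [5] run backwards. Write $|\hat z\rangle=H|z\rangle$ for $z\in\{0,1\}$, so that $\langle\hat z|g_+\rangle=e^{i\theta(-1)^z/2}/\sqrt2$. Up to constant factors, the three steps act on $|g_+\rangle_a|z\rangle_j|y\rangle_k$ as follows.

- The first puts $a$ in the state $|\hat z\rangle$, with the factor $e^{i\theta(-1)^z/2}$.
- The second puts $j$ in the state $H|y\oplus\tau\rangle$, with the factor $(-1)^{z(y+\tau)}$.
- The third puts $j$ in the state $|g_+\rangle$, with the factor $e^{-i\theta t(-1)^y/2}$.

Thus the first data qubit moves to $a$, and $j$ becomes the ancilla. With $R=e^{i\theta Z/2}$, the gates applied for $t=+1$ and $t=-1$ are

$$V=H_1R_1R_2^{-1}\,CZ,\qquad V'=H_1R_1R_2Z_1\,CZ .$$

Running (1), a closed sequence, and then (1) backwards is again a closed sequence. The same holds with the two directions exchanged, so $V\Gamma V^{-1}=\Gamma$. Direct calculation gives

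$$VZ_1V^{-1}=X_1,\qquad VZ_2V^{-1}=Z_2,\qquad VX_1V^{-1}=G\otimes Z. \tag{2}$$

Running (1) with $t=-1$ and returning with $t=+1$ shows that $V^{-1}V'=Z_1R_2^2\in\Gamma$. Multiplying by $Z_1Z_2$, we find that $\Gamma$ contains the one-qubit gate

$$Q=ZR^2\propto e^{i(\theta+\pi/2)Z}$$

on qubit 2, and by symmetry on qubit 1. By (2) it also contains $HQH$ on each qubit. These gates rotate the Bloch sphere through the angle $2\theta+\pi$ about the $z$ and $x$ axes. The order of these rotations is at least three, and it equals four exactly when $\theta\in\frac\pi4+\frac\pi2\mathbb Z$.

We now recall the proper closed subgroups of $SO(3)$. Such a subgroup may preserve a line, and then all its rotations of order at least three have the same axis. Otherwise it is the rotation group of a regular polyhedron, and the only orders above two are 3, 4 and 5. In that case, distinct threefold axes meet at an angle with cosine $1/3$ or $\sqrt5/3$, fivefold axes at an angle with cosine $1/\sqrt5$, and fourfold axes at a right angle. Two rotations therefore generate a dense subgroup in either of the following cases:

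(a) their axes are perpendicular and they have the same order, possibly infinite, which is at least three and is not four;

(b) they are quarter turns about axes at $60^\circ$.

If $\theta\notin\frac\pi4\mathbb Z$, case (a) shows that the closure $\bar\Gamma$ contains all one-qubit gates.

Suppose instead that $\theta\in\frac\pi4+\frac\pi2\mathbb Z$. Then $e^{i\pi X_1/4}\in\Gamma$, so $e^{i\pi G\otimes Z/4}\in\Gamma$ by (2). Conjugating by $Q_1$ gives $e^{i\pi G'\otimes Z/4}\in\Gamma$, where $G'=\cos\theta\,Z\pm\sin\theta\,X$. The axes $G$ and $G'$ meet at $60^\circ$. Let $E$ be a unit Bloch vector perpendicular to both, and let

$$\Lambda=I\otimes|0\rangle\langle0|+E\otimes|1\rangle\langle1| .$$

Conjugation by $\Lambda$ sends $G\otimes Z$ to $G\otimes I$ and $G'\otimes Z$ to $G'\otimes I$. By (b), $\Lambda\bar\Gamma\Lambda$ contains all gates on qubit 1. The gates $e^{i\varphi E}\otimes I$ commute with $\Lambda$, so they belong to $\bar\Gamma$. The gates on qubit 1 that lie in $\bar\Gamma$ therefore form an infinite closed group with quarter turns about two axes. This group is all of $SO(3)$, and by symmetry the same holds on qubit 2.

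In both cases $\bar\Gamma$ contains all one-qubit gates. By (2) it also contains $e^{i\pi G\otimes Z/4}$, which is $CZ$ up to one-qubit gates. These gates generate $PU(4)$ [9], so $\Gamma$ is dense.

It remains to initialize the ancilla. Measuring $G_a$ may give $-1$. Conjugation by $X_aX_jX_k$ reverses the sign of every placed primitive, so the closed sequences based at $G_a=-1$ give the group $X_1X_2\,\Gamma\,X_1X_2$. By (2) and symmetry, $\Gamma$ contains $Z_1Z_2$, $X_1Z_2$ and $Z_1X_2$, and hence $X_1X_2$. Both signs therefore give the same group. ∎

By the Solovay–Kitaev theorem [10], the words of length $O(\log^c(1/\delta))$ in such a generating set approximate every two-qubit gate within $\delta$, where $c$ is a constant. It follows that, for fixed $\theta$, any tactics given by a circuit of $m$ two-qubit gates can be implemented within $\varepsilon$ by an expected $O(m\log^c(m/\varepsilon))$ measurements.

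## 4 Minimal families of primitives

Almost every two-qubit gate is universal [15], and one might expect the same of pairs of measurements. With one ancilla the opposite is true.

**Theorem 2.** *A family of at most two primitives is universal with one ancilla if and only if a common change of basis on all qubits brings it to the form $\{X\otimes Z,\ G_\theta\}$ with $\theta\notin\frac\pi2\mathbb Z$. In particular, no single primitive is universal with one ancilla.*

Here the labels of the outcomes and the order of the two tensor factors are immaterial. The proof first reduces an arbitrary program to measurements that reveal nothing about the data. Sequences of such measurements were studied as a model of computation by Freedman, Shokrian-Zini and Wang [8], in terms of equiangular projections.

*Proof.* Sufficiency is Theorem 1. For necessity, start the ancilla in $|0\rangle$ and put $d=2^n$, so that the register has dimension $2d$. Call a placed primitive *balanced* if it has exactly two eigenspaces, each of dimension $d$. Let $\mathcal V$ be the finite set consisting of these eigenspaces and the initial space $\mathbb C^d\otimes|0\rangle$.

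Let $P$ be the projector onto a space $S\in\mathcal V$. A measurement is *blind* on $S$ if $P\Pi P$ is a multiple of $P$ for each of its spectral projectors $\Pi$. Each possible outcome then maps $S$ isometrically, up to a factor, into the range of $\Pi$, so that range has dimension at least $d$. There are two possibilities. Either one outcome is certain and the measurement does nothing, or the primitive is balanced and carries $S$ onto one of its eigenspaces. In particular, blind measurements keep the data in a member of $\mathcal V$.

Suppose that $S$ is the eigenspace $O=s$ of a balanced $O$, and that a balanced $O'$ is blind on $S$ with an uncertain outcome. In the eigenbasis of $O$,

$$O'=\begin{pmatrix}\lambda I&J\\ J^\dagger&J'\end{pmatrix},\qquad|\lambda|<1 .$$

The equation $O'^2=I$ gives $JJ^\dagger=(1-\lambda^2)I$ and $\lambda J+JJ'=0$. The block $J$ is square, hence invertible, so $J'=-\lambda I$. Therefore

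$$OO'+O'O=2s\lambda I,\qquad|\lambda|<1. \tag{3}$$

We call observables satisfying (3) *linked*. Observables with disjoint supports are never linked.

Now let a program approximate $U$ within $\varepsilon$. Its entanglement fidelity is $F=d^{-2}\sum_i|\mathrm{tr}\,U^\dagger K_i|^2$, where the $K_i$ are its Kraus operators, and $F\ge1-\varepsilon$. Cut each branch of the program just before its first measurement that is not blind, or at its end if there is none. Up to the cut, a history $h$ acts as $\sqrt{p_h}\,W_h$, where $W_h$ is an isometry onto a member of $\mathcal V$ and $\sum_hp_h=1$. Thus $F=\sum_hp_hF_h$, where $F_h$ is the fidelity given $h$. Some $h$ has $F_h\ge1-\varepsilon$.

If $h$ is cut at a measurement, we use an estimate of the kind found in [11]. For an outcome $\Pi$, put $L=\Pi W_h$ and let $C_i$ be the Kraus operators of the rest of the program. The Cauchy–Schwarz inequality, applied to the polar decomposition of $L$, gives $\sum_i|\mathrm{tr}\,U^\dagger C_iL|^2\le(\mathrm{tr}|L|)^2$. Hence

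$$F_h\le\frac1{d^2}\sum_\Pi\Big(\mathrm{tr}\sqrt{P\Pi P}\Big)^2\le\frac1d\sum_\Pi\mathrm{tr}\,P\Pi P=1 .$$

The second inequality is strict, because the measurement is not blind.

If $h$ halts in the space $S$ and discards qubit $q$, then $F_h$ is at most the largest eigenvalue of the reduced state of $P/d$ on $q$. This is less than one unless $S=\mathbb C^d\otimes|\eta\rangle_q$ for some $\eta$.

There are finitely many spaces, placed primitives and qubits. So in both of these strict cases $F_h\le1-\gamma$, with $\gamma>0$ independent of the program and of $U$. For $\varepsilon<\gamma$, the chosen history is therefore entirely blind and ends in a product space. It applies a unitary $U_h$ with $|\mathrm{tr}\,U^\dagger U_h|^2\ge(1-\varepsilon)d^2$.

After deleting the measurements that do nothing, such a history is a *chain* $O_0,O_1,\dots,O_\ell$. Here $O_0=Z_a$ describes the initial space, the other $O_i$ are balanced placed primitives, consecutive members are linked, and $O_\ell$ is a one-qubit observable. We have shown that the gates of the chains of a universal family are dense in $PU(d)$.

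If the family has no one-qubit primitive, then $\ell=0$ and the gates are permutations of qubits. So the family contains a one-qubit primitive $A$ and at most one other primitive $M$.

Suppose that no two placements of $M$ on different pairs are linked. Then the part of a chain between two successive one-qubit observables involves at most two qubits. It applies a one-qubit gate and possibly moves that qubit. The gate of the whole chain is a product of one-qubit gates and a permutation, and such gates are not dense for $n\ge2$.

Hence $M$ is a balanced two-qubit primitive, and two of its placements that share exactly one qubit are linked. Expand it in Pauli matrices, with $\sigma_0=I$:

$$M=\sum_{\mu,\nu=0}^3m_{\mu\nu}\,\sigma_\mu\otimes\sigma_\nu=\sum_\nu\alpha_\nu\otimes\sigma_\nu=\sum_\mu\sigma_\mu\otimes\beta_\mu,\qquad m_{00}=0 .$$

In the anticommutator of $M_{ij}$ and $M_{ik}$, the coefficient of $(\sigma_\nu)_j(\sigma_\nu)_k$ is $2\alpha_\nu^2$. If these placements were linked, $\alpha_\nu$ would vanish for all $\nu\ge1$, and $M$ would be a one-qubit observable. The same argument excludes $M_{ji}$ and $M_{ki}$. So $M_{ij}$ and $M_{jk}$ are linked, which requires

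$$\beta_\mu\alpha_\nu+\alpha_\nu\beta_\mu=0\qquad\text{for all }(\mu,\nu)\ne(0,0).$$

For $\mu=0$, the traceless part of this equation is $2m_{0\nu}\beta_0=0$. Since $\beta_0=\sum_\nu m_{0\nu}\sigma_\nu$, we get $\beta_0=0$. In the same way $\alpha_0=0$. The remaining equations say that the real $3\times3$ matrix $(m_{\mu\nu})_{\mu,\nu\ge1}$ has square zero. It therefore has rank one, and its row and column vectors are perpendicular. After a common change of basis, $M=X\otimes Z$.

Write $A=v_xX+v_yY+v_zZ$ in this basis. Then $A_i$ is linked to $X_iZ_j$ exactly when $v_x=0$, and $A_j$ is linked to it exactly when $v_z=0$. There are three cases.

- If $v_xv_z\ne0$, no placement of $A$ is linked to a placed primitive. Then $\ell\le1$ and the gates are permutations.
- If $A$ is $\pm X$, $\pm Y$ or $\pm Z$, every step after the first is the restriction of a Clifford unitary $(I\pm O_{i+1}O_i)/\sqrt2$. There are finitely many first steps, so only finitely many gates arise.
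- Otherwise $A=G_\theta$ with $\theta\notin\frac\pi2\mathbb Z$, possibly after conjugating by $H$ and exchanging the factors of $M$.

Only the last case can be universal. ∎

Encoding the data does not rescue a single primitive. Let the input occupy any fixed $d$-dimensional subspace, and let the output be recovered by one of finitely many fixed channels. The fidelity argument still applies: by compactness, a decoding that is not unitary on a member of $\mathcal V$ stays a fixed distance from all unitaries. After its first step, a chain either stays on one pair of qubits, where it applies a $2\times2$ unitary, or consists of Clifford steps. Its gate thus lies in a finite union of translates of a copy of $PU(2)$, and this union is nowhere dense in $PU(d)$.

## 5 A single universal primitive

Perdrix [5] left open whether observables can be traded for ancillas. Leung [3] had shown that a single four-qubit measurement can be universal. Rudolph and Virmani [12], proving a conjecture of Freedman, Hastings and Shokrian Zini [13], showed that the two-qubit singlet/triplet measurement performs universal computation on a growing supply of maximally mixed qubits. That measurement commutes with collective rotations, so it cannot apply arbitrary gates to given qubits. We now give a two-qubit measurement that can, with a constant number of ancillas.

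Let $\omega=e^{i\pi/4}$ and $T=\mathrm{diag}(1,\omega)$, and put

$$D=THT^{-1}=\tfrac12(X+Y)+\tfrac1{\sqrt2}Z,\qquad A_0=X,\qquad A_1=X-D,$$

$$M=A_0\otimes|0\rangle\langle0|+A_1\otimes|1\rangle\langle1| .$$

**Theorem 3.** *The single observable $M$ is universal with four ancillas. A circuit of $m$ gates $H$, $T$ and $CZ$ is implemented within $\varepsilon$ by an expected $O(m\log(m/\varepsilon))$ measurements.*

*Proof.* The operators $D$, $A_1$ and $B=(A_0+A_1)/\sqrt3$ are unit Bloch vectors, and $B$ is perpendicular to $D$. With $c=\sqrt3/2$,

$$A_z=cB+\tfrac12(-1)^zD,\qquad M=c\,B\otimes I+\tfrac12D\otimes Z,\qquad BA_0B=A_1 .$$

We first build approximate subroutines and then build gates from their ideal versions.

The following remark controls the errors. Let $\Pi_0,\Pi_1$ be complementary projectors, and let a subroutine have Kraus operators

$$U_w\big(\kappa_w^0\Pi_0+\kappa_w^1\Pi_1\big),$$

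where $U_w$ is a unitary determined by the record $w$ of outcomes. Suppose that a guess $f(w)$ satisfies $\sum_{f(w)\ne i}|\kappa_w^i|^2\le\delta$ for $i=0,1$. Deleting the wrongly guessed terms and renormalizing changes the Stinespring isometry by at most $\sqrt{2\delta}$. Up to an error $O(\sqrt\delta)$, the subroutine is thus the measurement $\{\Pi_0,\Pi_1\}$ followed by a known unitary.

*Measuring $Z$ and $X$.* To test an ancilla $q$, take two other ancillas $u,v$. Measure $M_{uq},M_{vq},M_{uv}$, with outcomes $s,s',s''$. All three commute with $Z_q$. If $q$ is in $|z\rangle$, the first two leave $u$ and $v$ in eigenstates of $A_z$. The mean of $s''$ is then $\frac34s$ for $z=0$, and $\frac34s+ss'/(4\sqrt2)$ for $z=1$. So, whatever happened earlier, $s'(ss''-\frac34)$ has mean $0$ or $1/(4\sqrt2)$. By the Azuma–Hoeffding inequality, $\ell$ repetitions leave $q$ in a known state $|z\rangle$ with error $e^{-\Omega(\ell)}$.

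If the result is $|1\rangle$, measure $M_{q'q}$ on the fourth ancilla $q'$, which puts it in an eigenstate of $A_1$, and test $q'$. This gives $|0\rangle$ with probability at least $(1-1/\sqrt2)/2$, and we repeat until it does. We thus obtain an ancilla $p$ in the state $|0\rangle$. From now on $M_{tp}$ measures $X$ on any qubit $t$ and leaves $p$ unchanged. Call the other ancillas $a,a',b$.

*Probing.* With a spare ancilla $h$, measure $X_h,M_{th},X_h$, and let $s$ be the middle outcome. The Kraus operator on $t$ is $\frac12(I+scB)$ if the two outcomes of $X_h$ agree, and $\frac s4D$ if they differ. So with probability $1/8$ a probe applies $D$, and we know when it does. We call this a success.

Since $DB=-BD$, a series of probes has Kraus operators that are functions of $B$ followed by a known power of $D$. Reverse the sign of $s$ whenever the number of earlier successes is odd. Given that $B=\beta$ initially, each probe independently fails with corrected outcome $\pm\beta$ with probability $(1\pm c)^2/4$. A majority vote over $\ell$ probes therefore measures $B$ with error $e^{-\Omega(\ell)}$, and leaves $t$ in a known eigenstate of $B$. Further probes can flip this eigenstate if desired.

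*Fusion.* Let $b$ be in a known eigenstate $B=\beta$, and let $j,k$ be two other qubits. Measure $M_{bk},M_{bj},M_{bk},\dots$ alternately, $\ell$ times in all. Then measure $X_k$. Finally measure $B_b$, using $k$ as the spare qubit, with outcome $\beta'$.

For the analysis we may exchange the last two measurements, since their ideal versions commute. Before $X_k$ is measured, the Kraus operator on $(j,k)$ is then diagonal, with entries $\kappa(z,y)$. The identity $BA_0B=A_1$ gives $\kappa(1-z,1-y)=\beta\beta'\kappa(z,y)$. So this operator is a linear combination of the two eigenprojectors of $Z_jZ_k$, followed by $Z_j$ if $\beta\beta'=-1$.

If $z=y$, all $\ell$ outcomes agree. If $z\ne y$, they all agree with probability $(3/4)^{\ell-1}$, because $A_0\cdot A_1=\frac12$. With error $e^{-\Omega(\ell)}$, we have therefore measured $Z_jZ_k$ and then $X_k$, up to a known power of $Z_j$. We call this *fusing $k$ into $j$*. For the outcome $Z_jZ_k=(-1)^\rho$, it acts as

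$$|z\rangle_j|y\rangle_k\mapsto(\pm1)^z\,\delta_{y,\,z\oplus\rho}\,|z\rangle_j \tag{4}$$

with a known sign. It frees $k$ and leaves $b$ in a known eigenstate of $B$. The first outcome of $M_{bk}$ has a distribution independent of the state of $j$ and $k$, so the analysis also holds conditionally on that outcome.

*Pauli and phase gates.* Prepare $a$ in an eigenstate of $X$ and $b$ in an eigenstate of $B$, and fuse a data qubit into $a$. This is Perdrix's state transfer, and it moves the data with a known, uniformly random Pauli gate. Two transfers bring the data back. Repeating until the desired gate appears implements any Pauli gate at constant expected cost.

A $Z$ test followed by a successful probe prepares $a$ in $D|z\rangle\propto TZ^z|+\rangle$, and we restart if the probe fails. Prepare $b$ with $a'$ as the spare qubit, and fuse $a$ into a data qubit. By (4), this applies $T$ or $T^{-1}$ with equal probability, up to a Pauli gate that we remove. A random walk on a cycle of length eight now gives any power of $T$ at constant expected cost.

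*The gates $CZ$ and $H$.* These are obtained by gate teleportation [14]. Suppose for the moment that $(a,a')$ is in the state

$$|\Psi\rangle=(\sigma\otimes D)\,\tfrac1{\sqrt2}\big(|00\rangle+|11\rangle\big),$$

with a known Pauli gate $\sigma$, and that $b$ is in an eigenstate of $B$. We have $\langle v|D|u\rangle=\omega^{v-u}(-1)^{uv}/\sqrt2$. By (4), fusing $a$ into $j$ and then $a'$ into $k$ applies $CZ_{jk}$ times known powers of $T_j$ and $T_k$, which we remove.

Alternatively, fuse $a$ into $j$, measure $X_j$, and transfer the data from $a'$ back to $j$. Up to a Pauli gate that we remove, this applies $D\sigma'$, where $\sigma'$ is a known, uniformly random Pauli gate. Apply $T$ beforehand and $T^{-1}$ afterwards. Since $T^{-1}XT\propto XT^2$, the result is $H$ or $HT^2$, with equal probability and up to a Pauli gate.

In the second case, correct the Pauli gate, apply $T^2$, repeat the attempt, and apply $T^2$ again. Modulo Pauli gates, $(T^2)^2=(HT^2)^3=I$, so the total is now $H$ or $I$. If it is $I$, we start again. This implements $H$ at constant expected cost.

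*Preparing the resource.* No spare qubit is left for measuring $B_b$ while $a,a'$ hold $|\Psi\rangle$. We therefore prepare directly the state that would follow the first measurement of the first fusion.

Let $|e\rangle$ satisfy $B|e\rangle=|e\rangle$, and put

$$|e_z\rangle=\cos\tfrac\pi{12}\,|e\rangle+(-1)^z\sin\tfrac\pi{12}\,D|e\rangle .$$

Then $A_z|e_z\rangle=|e_z\rangle$ and $\langle e_0|e_1\rangle=c$. Put $b$ in $|e\rangle$ and put $a,a'$ in eigenstates of $X$. Require the following outcomes, restarting whenever one of them fails.

1. $M_{ba'}=+1$ and $X_b=+1$. This leaves $a'$ in $|0\rangle\pm c|1\rangle$ and $b$ in $|+\rangle$.
2. $M_{ba}=+1$, $M_{ba'}=-1$ and $X_b=-1$. The amplitude of $|z\rangle_a|y\rangle_{a'}$ is multiplied by $\frac14\langle-|(I-A_y)(I+A_z)|+\rangle$. This is zero for $z=y$ and equals $\pm\frac12\langle-|A_1|+\rangle\neq0$ otherwise. So $(a,a')$ is left in $c|01\rangle\pm|10\rangle$.
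3. A successful probe of $a'$ with spare qubit $b$. This applies $D$ to $a'$ and returns $b$ to $|+\rangle$.
4. $M_{ba}=+1$. This gives a state proportional to $|e_0\rangle_b|0\rangle_a\,D|1\rangle_{a'}\pm|e_1\rangle_b|1\rangle_a\,D|0\rangle_{a'}$, with a known sign.

The final state is the one obtained from $|e\rangle_b|\Psi\rangle$, with $\sigma=X$ or $\sigma=Y$, after the outcome $M_{ba}=+1$. The fusion can continue from there. Each attempt succeeds with a fixed positive probability and does not touch the data.

With ideal subroutines, a circuit of $m$ gates is thus implemented exactly by an expected $O(m)$ calls. By Markov's inequality, stopping after $O(m/\varepsilon)$ calls introduces an error of at most $\varepsilon/2$. Run each call to accuracy $\Theta(\varepsilon^2/m)$, which takes $O(\log(m/\varepsilon))$ measurements. The errors add up to at most $\varepsilon$, and the expected number of calls remains $O(m)$. Since $H$, $T$ and $CZ$ generate a dense subgroup of $PU(2^n)$ [16], the theorem follows. ∎

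## 6 Conclusion

For quantum games and computations driven by one- and two-qubit measurements, we have established the following.

- With one ancilla, the minimal number of primitives is exactly two.
- The minimal families are the pairs $\{X\otimes Z,\ G_\theta\}$ with $\theta\notin\frac\pi2\mathbb Z$.
- With four ancillas one primitive suffices, so observables can indeed be traded for ancillas.

The programs of Theorem 1 implement their own universal gate set exactly. They approximate a general gate, such as one from the set $H$, $T$, CNOT used in [1], at polylogarithmic cost. The least number of ancillas for which a single primitive is universal is two, three or four, and we have not determined which.
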